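\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sk}{\mathscr{S}}
\newcommand{\CA}{\mathscr{A}}
\newcommand{\UCA}{\mathscr{U}}
\newcommand{\bU}{\overline{\mathscr{U}}}
\newcommand{\bD}{{\boldsymbol{\Delta}}}
\newcommand{\arc}[1]{\langle #1\rangle}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\vect}{\operatorname{vec}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sG}{\mathsf{G}}

\title[Equality of skein and cluster algebras for $\mathfrak{sp}_4$]{Equality of skein and cluster algebras of unpunctured surfaces for $\mathfrak{sp}_4$}
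\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every connected unpunctured marked surface, we show that the integral form of the clasped $\mathfrak{sp}_4$-skein algebra equals the quantum upper cluster algebra with non-inverted frozen variables. It follows that the boundary-localized skein algebra, the quantum cluster algebra and the quantum upper cluster algebra coincide over $\bZ[q^{\pm1/2}]$ when there are at least two special points, as conjectured by Ishibashi and Yuasa. When there is one special point, we show that the three algebras coincide after one nonzero scalar is inverted. In particular, the conjecture holds over $\mathbb{Q}(q^{1/2})$ for all surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The moduli space of decorated twisted $G$-local systems on an unpunctured marked surface $\Sigma$ can be quantized by webs or by cluster charts. For $G=SL_2$, Muller \cite{Mul} proved that the two quantizations agree when $\Sigma$ has at least two special points. Ishibashi and Yuasa \cite{IY} constructed both quantizations for $G=Sp_4$, starting from Kuperberg's webs \cite{Kup}, and embedded the first into the second. This paper concerns the opposite inclusion.

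\subsection{Comparison of skein and cluster algebras}
Put $\bZ_q=\bZ[q^{\pm1/2}]$. Let $\Sk_\Sigma$ be the $\bZ_q$-form of the clasped $\mathfrak{sp}_4$-skein algebra, and let $\CA_\Sigma\subset\UCA_\Sigma$ be the quantum cluster algebra and the quantum upper cluster algebra, with frozen variables inverted. By \cite[Theorem 1]{IY},
\begin{equation}\label{eq:IY}
\Sk_\Sigma[\partial^{-1}]\subset\UCA_\Sigma\ \text{ always},\qquad
\Sk_\Sigma[\partial^{-1}]\subset\CA_\Sigma\ \text{ if $\Sigma$ has at least two special points.}
\end{equation}
Conjecture 2 of \cite{IY} predicts that the three algebras are equal for every connected $\Sigma$.

The conjecture was proved in \cite{IY} for a triangle. Ishibashi--Oya--Shen \cite{IOS} proved its specialization at $q=1$, over $\mathbb{C}$, for surfaces with at least two special points. The quantum equalities in higher rank that we know of concern polygons. Cao--Huang--Wang \cite{CHW} treat the reduced stated $SL_n$-skein algebras of polygons, using work of Qin \cite{Qin}. Ishibashi--Oya \cite{IO} treat quantum configuration spaces of four decorated flags for any simple $G$, over a field.

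Let $\bU_\Sigma\subset\UCA_\Sigma$ consist of the elements whose Laurent expansions contain no negative power of a frozen variable. Our first result identifies the skein algebra even before localization.

\begin{introthm}[Section \ref{sec:gluing}]\label{thm:main}
For every connected unpunctured marked surface $\Sigma$, we have
\[
\Sk_\Sigma=\bU_\Sigma\qquad\text{and}\qquad\Sk_\Sigma[\partial^{-1}]=\UCA_\Sigma,
\]
and these $\bZ_q$-algebras are finitely generated. If $\Sigma$ has at least two special points, then
\[
\Sk_\Sigma[\partial^{-1}]=\CA_\Sigma=\UCA_\Sigma .
\]
\end{introthm}

In particular, the basis webs of \cite{IY} form a $\bZ_q$-basis of $\bU_\Sigma$.

The proof compares leading terms. By mutating along a path around each special point, we show that the leading exponent of any element of $\bU_\Sigma$ satisfies certain linear inequalities. These inequalities say that the exponent comes from webs in the triangles which can be glued across the edges, and the glued web has the required leading term. Leading terms have long been used in the study of quantum traces \cite{BW}, and our inequalities are modelled on the tropical potential cones of \cite{GS,GHKK}. Ishibashi--Sun--Yuasa \cite{ISY} parametrize $\mathfrak{sp}_4$-laminations by tropical points; we do not use that result.

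\subsection{Surfaces with one special point}
With one special point, even the inclusion $\Sk_\Sigma[\partial^{-1}]\subset\CA_\Sigma$ is not provided by \cite{IY} or \cite{IOS}. For $SL_2$ and $q=1$, the equality of the cluster algebra and its upper version in this case is due to Canakci--Lee--Schiffler \cite{CLS}.

\begin{introthm}[Section \ref{sec:one}]\label{thm:one}
Suppose that $\Sigma$ has exactly one special point. Then there is a nonzero $d\in\bZ_q$ such that $\CA_\Sigma[d^{-1}]=\UCA_\Sigma[d^{-1}]$.
\end{introthm}

Thus the whole of \cite[Conjecture 2]{IY} holds over $\mathbb{Q}(q^{1/2})$. Over $\bZ_q$ one point is left open: we do not prove that $d=1$ is possible in Theorem \ref{thm:one}. Our argument divides by $q-q^{-1}$, so it gives no information at $q=1$.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects the results we need from \cite{IY}. Section \ref{sec:leading} establishes the inequalities for leading exponents, and Section \ref{sec:gluing} constructs the webs and proves Theorem \ref{thm:main}. Theorem \ref{thm:one} is proved in Section \ref{sec:one}.

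\subsection*{Notation on marked surfaces and weights}
As in \cite{IY}, a marked surface is compact and oriented, has its special points on the boundary with at least one on each component, and admits an ideal triangulation. We assume it is connected. Boundary intervals count as edges of a triangulation.

The fundamental representations $V_1,V_2$ have highest weights $\varpi_1,\varpi_2$ and dimensions $4,5$. Let $P_+=\mathbb{N}\varpi_1+\mathbb{N}\varpi_2$. The simple roots are $\alpha_1=2\varpi_1-\varpi_2$ and $\alpha_2=2\varpi_2-2\varpi_1$. We set $\hgt(c_1\varpi_1+c_2\varpi_2)=3c_1+4c_2$, so that $\hgt\alpha_1=\hgt\alpha_2=2$. The symbol $\doteq$ means equality up to a power of $q^{1/2}$, and $[a]_+=\max(a,0)$.

\section{The skein algebra and the quantum cluster algebra}\label{sec:prelim}

\subsection{Webs}
The skein algebra is defined over $\cR=\bZ_q[1/[2]]$, where $[2]=q+q^{-1}$. It is spanned by tangled graphs with edges of types $1$ and $2$, with ends at the special points. At each trivalent vertex, two edges of type $1$ meet one of type $2$. The subalgebra $\Sk=\Sk_\Sigma$ is the $\bZ_q$-span of the $\cR$-basis of basis webs \cite[Theorem 2.15, Definition 3.11]{IY}.

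A strand or an end of type $s$ has \emph{weight} $\varpi_s$. The total weight of the ends at each special point defines a grading. We write $\arc{E}_s$ for the arc of type $s$ along an ideal arc $E$, and $\arc{E}^\mu=\arc{E}_1^{c_1}\arc{E}_2^{c_2}$ for $\mu=c_1\varpi_1+c_2\varpi_2$. We use the following facts.

\begin{enumerate}
\item[(S1)] Changing the elevations of the ends at a special point, or undoing a crossing of two adjacent ends there, multiplies a graph by a power of $q^{1/2}$ \cite[Definition 2.3, Lemma 2.5]{IY}.

\item[(S2)] A \emph{rung} is an edge of type $2$ joining two trivalent vertices. For a set $S$ of rungs of $G$, let $G_S$ be the graph obtained by deleting them. Shrinking every rung and replacing it with a crossroad gives the element
\[
G^\times=\sum_S(-1/[2])^{|S|}\,G_S ,
\]
and $G^\times\in\Sk$ \cite[Definition 2.10, Lemma 3.12]{IY}.

\item[(S3)] A web in an ideal triangle is a polynomial over $\cR$ in the six arcs along the sides and six \emph{face webs}. The polynomial is homogeneous for the weights at the three corners. The face webs have no rungs \cite[Theorem 2.25]{IY}.

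\item[(S4)] (Cutting trick, \cite[Lemma 3.1]{IY}.) Let $\mu_1=\varpi_1+\varpi_2$ and $\mu_2=2\varpi_1+\varpi_2$. A strand of type $s$ passing over $\arc{E}^{\mu_s}$ is a $\bZ_q$-linear combination of $\dim V_s$ terms. In each term the strand is cut, and its halves are joined to the endpoints of $E$ by webs running along $E$.

Draw $E$ horizontally. In each term, add up the weights of the ends reaching the left endpoint from below, the ends reaching the right endpoint from above, and the arcs along $E$. The resulting sums are $\mu_s+\nu$, where $\nu$ runs through the weights of $V_s$. The term with $\nu=\varpi_s$ is, up to a power of $q$, $\arc{E}^{\mu_s-\varpi_s}$ times the diagram in which the lower half ends at the left endpoint and the upper half at the right endpoint.
\end{enumerate}
Several strands crossing $E$ are cut one after another, starting with the lowest.

\subsection{Quantum seeds}
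We use the Fock--Goncharov exchange matrix $\ve$. The exchange relation at an unfrozen index $k$ has the form
\[
A_kA_k'=q^{a}M_++q^{b}M_-,\qquad M_\pm\doteq\prod_jA_j^{[\pm\ve_{kj}]_+}.
\]
We write $X_k$ for the Laurent monomial with exponents $(\ve_{kj})_j$. It is never constant, by the compatibility condition.

A \emph{decoration} of a triangulation $\Delta$ is a choice of a corner and a sign in each triangle. It determines a quantum seed in the skew-field of fractions of the skein algebra, and all these seeds are mutation-equivalent \cite[Theorem 5.4]{IY}. The cluster consists of the arcs $\arc{E}_s$ for all edges $E$ and two face webs in each triangle. The arcs along boundary intervals are frozen. The exchange matrix is a sum of contributions from the triangles.

Let $T$ have corners $p,u,w$ in counterclockwise order and decoration $(p,+)$. Its face variables $t_1,t_2$ have weights $(\varpi_1,\varpi_2,\varpi_1)$ and $(\varpi_2,\varpi_2,2\varpi_1)$ at $(p,u,w)$, and
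\begin{equation}\label{eq:Xface}
X_{t_1}=\frac{t_2\,\arc{pu}_1}{\arc{pu}_2\arc{uw}_1\arc{pw}_1},\qquad
X_{t_2}=\frac{\arc{pu}_2\arc{uw}_2\arc{pw}_1^2}{t_1^2\,\arc{pw}_2}.
\end{equation}
Suppose that the adjacent triangle $T'$, with corners $p,w,u'$ and face variables $t_1',t_2'$, also has decoration $(p,+)$. Then the common edge $E=pw$ has
\begin{equation}\label{eq:Xedge}
X_{E,1}=\frac{t_1\,\arc{E}_2\arc{wu'}_1}{t_2\,t_1'},\qquad
X_{E,2}=\frac{t_2\,t_1'^{\,2}}{t_2'\,\arc{E}_1^2\arc{uw}_2}.
\end{equation}
These are the triangle case and case (II) in the proof of \cite[Proposition 5.2]{IY}.

The face webs of $T$ can be labeled $x_n$, $n\in\bZ/6$, with $x_1=t_1$ and $x_2=t_2$. The six decorations of $T$ correspond to the pairs $\{x_n,x_{n+1}\}$, and the exchange relations are
\begin{equation}\label{eq:hexagon}
x_{n-1}x_{n+1}=m_n\,x_n^{c_n}+m_n',\qquad c_n=2\ \ (n\text{ odd}),\qquad c_n=1\ \ (n\text{ even}).
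\end{equation}
Here $m_n,m_n'$ are monomials in the side arcs, up to powers of $q^{1/2}$. The relations are homogeneous at each corner.

We also use the upper bound theorem \cite[Theorem 5.1]{BZ}: an element that is Laurent in one seed and in all adjacent seeds belongs to $\UCA$.

\subsection{Frozen variables}
The first lemma is standard. It shows that membership in $\bU$ can be tested in any one seed, and that $\bU$ contains all cluster variables.

\begin{lem}\label{lem:order}
For nonzero $z\in\UCA$, the lowest exponent of a given frozen variable in the Laurent expansion of $z$ does not depend on the seed.
\end{lem}
\begin{proof}
For two seeds adjacent at $k$, write $z=\sum_nc_nA_k^n=\sum_nc_n'(A_k')^{-n}$, with coefficients Laurent in the other variables. For each $n$, one of $c_n,c'_n$ is the other times a product of binomials $q^aM_++q^bM_-$. A frozen variable occurs in at most one of $M_\pm$, so its lowest exponent in such a binomial is $0$. Lowest exponents add under multiplication.
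\end{proof}

\begin{lem}\label{lem:SinU}
We have $\Sk\subset\bU$.
\end{lem}
\begin{proof}
By \eqref{eq:IY}, $\Sk\subset\UCA$. By (S4) and (S3), a web times a monomial in the arcs along interior edges is a polynomial in cluster variables. Hence no frozen variable occurs in a denominator.
\end{proof}

\begin{lem}\label{lem:reduction}
It suffices to prove that $\Sk_\Sigma=\bU_\Sigma$, and that this algebra is finitely generated, when $\Sigma$ has a triangulation in which every edge has two distinct endpoints.
\end{lem}
\begin{proof}
Let $\Sigma^+$ be obtained from $\Sigma$ by adding one special point. Comparing basis webs, we see that $\Sk_\Sigma$ is the part of $\Sk_{\Sigma^+}$ of weight zero at the new point. Weights of webs lie in $P_+$, so finite generation passes from $\Sk_{\Sigma^+}$ to $\Sk_\Sigma$.

Extend a decorated triangulation of $\Sigma$ to $\Sigma^+$ by attaching a triangle, and let $z\in\bU_\Sigma$. The exchange relations at the old unfrozen indices are unchanged. At a new unfrozen index $k$, the expansion of $z$ has no negative power of $A_k$, so $z$ stays Laurent after mutation at $k$. Hence $z\in\bU_{\Sigma^+}$ by the upper bound theorem. Moreover, $z$ has weight zero at the new point. Thus $\bU_{\Sigma^+}=\Sk_{\Sigma^+}$ implies $\bU_\Sigma=\Sk_\Sigma$.

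Finally, take any triangulation of $\Sigma$ and move the ends of its interior edges slightly along the boundary to distinct new special points. No triangle is self-folded, so the resulting disjoint arcs cut the surface into embedded polygons. Triangulating these polygons gives a triangulation of the required kind.
\end{proof}

\section{Leading exponents in the upper cluster algebra}\label{sec:leading}

In this section and the next, $\Delta$ is a triangulation in which every edge has distinct endpoints. We fix a decoration $\bD$ with all signs $+$. Let $\bT$ be its quantum torus and $L$ its lattice of exponents.

\subsection{A grading and an order}
List the edges at a special point $p$ counterclockwise as $E_0,\dots,E_n$, and let $T_a$ be the triangle between $E_{a-1}$ and $E_a$. These edges and triangles are pairwise distinct. We say that $T_1,\dots,T_a$ \emph{precede} $E_a$ at $p$, and that the corner of $T_a$ at $p$ is \emph{attached} to $E_a$. Each corner is attached to one edge. A boundary interval has one attached corner. An interior edge has two, lying at different endpoints and on opposite sides.

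For an edge $E$ and a web $G$ contained in a triangle, let $\lambda_E(G)$ be the total weight of the ends of $G$ at those endpoints of $E$ where the triangle precedes $E$. For an arc along an edge, the value does not depend on the adjacent triangle in which we place it. In particular $\lambda_E(\arc{E}_s)=\varpi_s$.

The values of $\lambda_E$ on the cluster of $\bD$ define a linear function on $L$ and a grading of $\bT$. By \eqref{eq:hexagon} and (S3), every web $G$ in a triangle is homogeneous of degree $\lambda_E(G)$. Define the \emph{height}
\[
h=\sum_{E}\hgt\circ\lambda_E\colon L\to\bZ,
\]
where the sum is over all edges. Let $h'\colon L\to\bZ$ take the value $-1$ on each face variable $t_1$ of $\bD$, the value $1$ on each $t_2$, and $0$ on the arcs. Order $L$ by $h$, then by $h'$, and then lexicographically.

For nonzero $z\in\bT$, let $v(z)\in L$ be the largest exponent occurring in $z$. Call $z$ \emph{monic} if the coefficient of this exponent is a power of $q^{1/2}$. We have $v(zz')=v(z)+v(z')$, so $v$ extends to the skew-field of fractions.

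\subsection{Leading exponents under mutation}
In every seed, the variables $A_j$ are monic and the vectors $v(A_j)$ form a basis of $L$. Indeed, suppose this holds in one seed. Then $y_k:=v(X_k)$ is nonzero. If $\sigma=\pm1$ is its sign in our order, the exchange relation shows that $A_k'$ is monic and
\begin{equation}\label{eq:vmut}
v(A_k')=-v(A_k)+\sum_j[\sigma\ve_{kj}]_+\,v(A_j).
\end{equation}

For nonzero $z\in\UCA$ and any seed, define the integer vector $g=g(z)$ by $v(z)=\sum_jg_jv(A_j)$. Distinct monomials of the seed have distinct values of $v$, so the monomial $A^g$ occurs in the expansion of $z$. Therefore
\begin{equation}\label{eq:frozen}
g_j\ge0\quad\text{for all frozen $j$, in every seed, if } z\in\bU.
\end{equation}
By \eqref{eq:vmut} and the matrix mutation rule, mutation at $k$ gives, for $j\neq k$,
\begin{equation}\label{eq:gy}
g_j'=g_j+[\sigma\ve_{kj}]_+\,g_k,\qquad y_j'=y_j+[-\sigma\ve_{jk}]_+\,y_k ,
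\end{equation}
where $j$ is unfrozen in the second formula.

\begin{lem}\label{lem:path}
In some seed, let $k_0$ be frozen and let $k_1,\dots,k_r$ be distinct unfrozen indices, $r\geq1$. Assume that for $1\le a\le r$ and $0\le b\le r$,
\[
\ve_{k_ak_b}=\delta_{b,a-1}-\delta_{b,a+1},\qquad h(y_{k_a})\ge0,\qquad h(y_{k_r})>0.
\]
Then $g_{k_0}+\dots+g_{k_r}\ge0$ for every nonzero $z\in\bU$.
\end{lem}
\begin{proof}
Mutate at $k_1$. If $r=1$, then $\sigma=1$, so $g_{k_0}+g_{k_1}=g'_{k_0}\ge0$ by \eqref{eq:frozen}.

If $r\ge2$, then by \eqref{eq:gy} the number $g_{k_1}$ is added either to $g_{k_0}$ or to $g_{k_2}$, according to the sign $\sigma$. So the sum of $g'$ over $k_0,k_2,\dots,k_r$ is the original sum. Among the entries $\ve_{k_ak_b}$ for this shorter sequence, the only change is $\ve'_{k_2k_0}=1$. Also $y'_{k_2}$ is $y_{k_2}$ or $y_{k_2}+y_{k_1}$, and $y'_{k_a}=y_{k_a}$ for $a\ge3$. The shorter sequence therefore satisfies the hypotheses, and we conclude by induction.
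\end{proof}

\begin{lem}\label{lem:heights}
In the seed of any decoration of $\Delta$, we have $h(y_k)=0$ if $k$ is a face index, and $h(y_k)=2$ if $k$ is on an interior edge.
\end{lem}
\begin{proof}
The first statement follows from the homogeneity of \eqref{eq:hexagon}. By \eqref{eq:gy}, the value of $h(y_k)$ at an edge index is then independent of the decoration, so we may use \eqref{eq:Xedge}.

The monomials $X_{E,s}$ have weight zero at all four corners of $T\cup T'$. Hence $\lambda_{E'}(X_{E,s})=0$ for $E'\ne E$. The function $\lambda_E$ counts the ends in $T$ at $p$, the ends in $T'$ at $w$, and the arcs along $E$. These contribute, in this order,
\begin{align*}
\lambda_E(X_{E,1})&=(\varpi_1-\varpi_2)+(\varpi_1-\varpi_2)+\varpi_2=\alpha_1,\\
\lambda_E(X_{E,2})&=\varpi_2+\varpi_2-2\varpi_1=\alpha_2.\qedhere
\end{align*}
\end{proof}

\subsection{Admissible exponents}
Consider a decoration of $\Delta$ and an exponent vector $g$ in its seed. For an edge $E$, put $g_E=g_{E,1}\varpi_1+g_{E,2}\varpi_2$. If $E=E_a$ at $p$, let $D_{p,E}$ be the weight at $p$ of the part of $A^g$ formed by the arcs along $E_0,\dots,E_a$ and the face variables of $T_1,\dots,T_a$. If $w$ is the other endpoint of $E$, then
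\begin{equation}\label{eq:lambdaD}
\lambda_E(A^g)=D_{p,E}+D_{w,E}-g_E .
\end{equation}

\begin{dfn}
The vector $g$, together with its decoration, is \emph{admissible} if all its face exponents are nonnegative and $D_{p,E_a}\in P_+$ for all $p$ and $0\le a<n$.
\end{dfn}

\begin{prop}\label{prop:admissible}
For every nonzero $z\in\bU$ there is a decoration of $\Delta$ in which $g(z)$ is admissible.
\end{prop}
\begin{proof}
Fix a triangle, and label its face webs so that $x_1,x_2$ belong to $\bD$. The two terms on the right of \eqref{eq:hexagon} have the same height, so $h'$ decides which is larger. We find successively that the $(t_1,t_2)$-components of $v(x_1),\dots,v(x_6)$ are
\[
(1,0),\quad(0,1),\quad(-1,1),\quad(-2,1),\quad(-1,0),\quad(0,-1).
\]
Their components on the faces of other triangles vanish. Cyclically consecutive vectors in this list form bases of $\bZ^2$, and the six cones they span cover the plane. We can therefore decorate each triangle so that all face exponents of $g(z)$ are nonnegative.

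It remains to show that $D_{p,E_a}\in P_+$, which we do for an arbitrary decoration. For $a=0$ this is \eqref{eq:frozen}. Let $1\le a<n$. By \eqref{eq:vmut} and the homogeneity of \eqref{eq:hexagon}, changing the decorations of $T_1,\dots,T_a$ does not change $D_{p,E_a}$. So we give these triangles the decoration $(p,+)$. The coefficient of $\varpi_s$ in $D_{p,E_a}$ is now the sum of the exponents of $g(z)$ along the sequence
\[
\arc{E_0}_s,\quad t_s(T_1),\quad\arc{E_1}_s,\quad\dots,\quad t_s(T_a),\quad\arc{E_a}_s .
\]
The only triangles containing two terms of this sequence are $T_1,\dots,T_a$. Thus \eqref{eq:Xface} and \eqref{eq:Xedge} show that the exchange matrix on the sequence is as in Lemma \ref{lem:path}. The conditions on heights hold by Lemma \ref{lem:heights}. Hence the sum is nonnegative.
\end{proof}

\section{The inclusion $\bU\subset\Sk$ via gluing}\label{sec:gluing}

\subsection{The highest term of a web}
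Let $G$ be a tangled graph transverse to $\Delta$, whose ends at each special point all lie in the last triangle $T_n$. For an interior edge $E$, let $\kappa_E$ be the total weight of the strands crossing $E$. For a boundary interval $E$, let $\kappa_E$ be the total weight of the ends in its attached corner. Put $\kappa(G)=\sum_E\hgt\kappa_E$.

Let $\widehat G$ be obtained by cutting every strand where it crosses an interior edge $E$, and sliding the two halves along $E$ into the two corners attached to $E$.

\begin{lem}\label{lem:top}
All terms of $G$ in $\cR\otimes\bT$ have height at most $\kappa(G)$. The part of height $\kappa(G)$ is, up to a power of $q^{1/2}$,
\[
\widehat G\prod_{E\ \mathrm{interior}}\arc{E}^{-\kappa_E}.
\]
\end{lem}
\begin{proof}
Apply (S4) at every crossing with an interior edge and divide by the arcs $\arc{E}^{\mu_s}$ that were used. Each resulting term is a product of webs in triangles and inverses of arcs. It is indexed by the choice of a weight $\nu$ of $V_s$ at each crossing.

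A cut along $E$, together with the division, leaves the total weight at each endpoint of $E$ unchanged. So it contributes nothing to $\lambda_{E'}$ for $E'\ne E$. By (S4) it contributes $\nu$ to $\lambda_E$. The original ends of $G$ contribute $\kappa_E$ to $\lambda_E$ for boundary intervals $E$, and nothing for interior edges. Since $\hgt\nu<\hgt\varpi_s$ unless $\nu=\varpi_s$, exactly one term has the height $\kappa(G)$. By (S4) it is the stated one.
\end{proof}

\subsection{Webs with a given leading exponent}

\begin{prop}\label{prop:web}
For every admissible $g$ there is a monic $b_g\in\Sk$ with $v(b_g)=v(A^g)$. For each $N$, only finitely many admissible $g$ satisfy $h(v(A^g))\le N$.
\end{prop}
\begin{proof}
Write $\lambda_E=\lambda_E(A^g)$. Each side $E$ of a triangle $T$ has exactly one endpoint $p$ at which $E=E_{a-1}$ and $T=T_a$ for some $a$. Put $n_{T,E}=D_{p,E}\in P_+$. Let $G_T$ be the product of the face variables of $T$, with their exponents in $g$, and of $\arc{E}^{n_{T,E}}$ over the three sides. All exponents are nonnegative, so $G_T$ is a tangled graph in $T$.

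Consider the corner of $T=T_a$ at $p$, and let $w$ be the other endpoint of $E=E_a$. The arcs along $E_{a-1}$ and the face variables together have weight $D_{p,E}-g_E$ at this corner. The arcs along $E$ have weight $n_{T,E}=D_{w,E}$. By \eqref{eq:lambdaD},
\begin{equation}\label{eq:corner}
\text{$G_T$ has weight $\lambda_E$ at a corner attached to $E$.}
\end{equation}
The two numbers $n_{T,E}$ of an interior edge add up to $g_E+\lambda_E$, while $n_{T,E}=g_E$ for a boundary interval. Hence
\begin{equation}\label{eq:product}
\prod_TG_T\doteq A^g\prod_{E\ \mathrm{interior}}\arc{E}^{\lambda_E}.
\end{equation}
By \eqref{eq:corner}, a bound on $\sum_E\hgt\lambda_E$ leaves finitely many possibilities for the graphs $G_T$, and hence for $g$. This proves the finiteness statement.

Now let $E$ be an interior edge. By \eqref{eq:corner}, its two attached corners contain the same number of ends of each type. Slide these ends to the middle of $E$ and join them across $E$ by a braid that matches their types. Doing this for all interior edges produces a tangled graph $G$ as in Lemma \ref{lem:top}, with $\kappa_E=\lambda_E$. By (S1), the braids are undone in $\widehat G$, so $\widehat G\doteq\prod_TG_T$. By Lemma \ref{lem:top} and \eqref{eq:product}, the part of $G$ of greatest height is $A^g$, up to a power of $q^{1/2}$.

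Put $b_g=G^\times$, which lies in $\Sk$ by (S2). The graphs $G_T$ have no rungs, so every rung of $G$ crosses an interior edge. Thus $\kappa(G_S)<\kappa(G)$ for every nonempty set $S$ of rungs. By Lemma \ref{lem:top}, $b_g$ and $G$ have the same part of greatest height. Cluster variables are monic, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:reduction} we may use a triangulation as above. By Propositions \ref{prop:admissible} and \ref{prop:web}, the set $v(\bU\setminus\{0\})$ has only finitely many elements below any given one, so it is well-ordered.

Let $z\in\bU$ be nonzero. Choose an admissible $g$ with $v(b_g)=v(z)$. As $b_g$ is monic, there is $c\in\bZ_q$ such that $z-cb_g$ is zero or has a smaller leading exponent. This difference lies in $\bU$ by Lemma \ref{lem:SinU}. By induction, $z\in\Sk$. Thus $\Sk=\bU$.

For each of the finitely many decorations, the admissible vectors are the lattice points of a rational polyhedral cone. They form a finitely generated monoid by Gordan's lemma. Products of the elements $b_g$, with $g$ among the generators, are monic and attain every admissible leading exponent. The same induction shows that these finitely many $b_g$ generate $\bU$.

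Every element of $\UCA$ is moved into $\bU$ by a frozen monomial, so $\UCA=\Sk[\partial^{-1}]$. The last assertion follows from \eqref{eq:IY} and $\CA\subset\UCA$.
\end{proof}

\section{Surfaces with one special point}\label{sec:one}

Let $\Sigma$ have a single special point $p$ and boundary interval $J$. Its genus is positive. We work over $\bK=\mathbb{Q}(q^{1/2})$ and put $\CA_\bK=\bK\otimes\CA$. Our aim is to show that every web lies in $\CA_\bK$.

\subsection{Fillings of the collar}
By \cite[Sections 4--6]{Kup}, the webs in a rectangle, modulo the skein relations, are exactly the intertwiners between tensor products of $V_1$ and $V_2$ for the quantum group of $\mathfrak{sp}_4$. Crossings act as nonzero multiples of the $R$-matrix or its inverse.

Each $V_s$ has a basis $e_1,\dots,e_{N_s}$ of decreasing weights, with $N_1=4$ and $N_2=5$. Consecutive weights differ by $\alpha_1,\alpha_2,\alpha_1$ in $V_1$ and by $\alpha_2,\alpha_1,\alpha_1,\alpha_2$ in $V_2$. Let $V_s^{\le i}$ and $V_s^{\ge i}$ be spanned by the $e_j$ with $j\le i$ and $j\ge i$, respectively. The $R$-matrix is triangular. We choose conventions so that, at a crossing,
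\begin{equation}\label{eq:tri}
\text{the under-strand preserves each $V_s^{\le i}$, and the over-strand preserves each $V_t^{\ge l}$.}
\end{equation}

Draw a collar of $J$ with $J$ at the bottom. The point $p$ appears twice, as $p_-$ on the left and $p_+$ on the right. A \emph{diagram} is a tangled graph outside the collar with loose ends on the top of the collar. If their types form the word $\mathbf{s}$, let $V_{\mathbf s}$ be the corresponding tensor product.

A \emph{filling} is a linear combination $F$ of webs in the collar, with these loose ends and with fixed words $\mathbf a,\mathbf b$ of ends at $p_-,p_+$. It is an intertwiner $V_{\mathbf a}\otimes V_{\mathbf b}\to V_{\mathbf s}$. Set
\[
\vect(F)=F(\text{highest weight vector}\otimes\text{lowest weight vector})\in V_{\mathbf s}.
\]
This is a version of the correspondence between stated and clasped webs; compare \cite{LY} and the normalization map of \cite{IO}.

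Let $V(\lambda)\subset V_{\mathbf a}$ and $V(\mu)\subset V_{\mathbf b}$ be the components of highest weight. The vector highest${}\otimes{}$lowest generates $V(\lambda)\otimes V(\mu)$. If $\lambda$ and $\mu$ are sufficiently dominant, an intertwiner can send it to any prescribed vector of weight $\lambda-\mu$ \cite[Section 23.3]{Lus}. So every weight vector in $V_{\mathbf s}$ is of the form $\vect(F)$.

\begin{lem}\label{lem:vec}
Let $D$ be a diagram. Whether $D\cup F$ belongs to $\CA_\bK$ depends only on $\vect(F)$. The vectors of a given weight for which it does form a subspace.
\end{lem}
\begin{proof}
Inserting the projector onto $V(\lambda)$ at $p_-$, or onto $V(\mu)$ at $p_+$, does not change $D\cup F$. Indeed, the projector is a polynomial in the full twist of the strands, and by the clasped relations this twist acts at a special point by its eigenvalue on the highest component. Hence $\vect(F)=0$ implies $D\cup F=0$.

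Adding a boundary arc along $J$ multiplies $\vect(F)$ by a nonzero scalar and $D\cup F$ by a unit of $\CA_\bK$. So does reordering $\mathbf a$ or $\mathbf b$ by a crossing. By these operations, two fillings whose vectors have the same weight can be given the same words $\mathbf a,\mathbf b$. The lemma follows by linearity.
\end{proof}

Call $\vect(F)$ \emph{good for $D$} if $D\cup F\in\CA_\bK$. Call a subspace good if it is spanned by good weight vectors. We have three rules.

\begin{enumerate}
\item[(G1)] If $D'$ is obtained by attaching a web $\psi$ to the loose ends of $D$, then a weight vector $x$ is good for $D'$ if and only if $\psi(x)$ is good for $D$.

\item[(G2)] Let $Z,Z'$ be good for $D,D'$. Superpose $D$ over $D'$, with their loose ends interleaved in any way. Let $\tau$ be the braid that performs this shuffle with the strands of $D$ on top. Then $\tau(Z\otimes Z')$ is good for the superposition.

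\item[(G3)] A web contained in a triangle with vertices at $p$, embedded away from $p$ and with non-contractible sides, belongs to $\CA_\bK$.
\end{enumerate}
The first is immediate. For the second, multiply $D\cup F$ by $D'\cup F'$, placing $F$ to the left of $F'$. The strands of $F$ going to $p_+$ pass over those of $F'$ going to $p_-$. By \eqref{eq:tri}, the combined filling has a nonzero multiple of $\vect(F)\otimes\vect(F')$ as its vector. For the third, the triangle belongs to an ideal triangulation, so (S3) applies.

\subsection{Arcs with both ends in the collar}
Call a diagram \emph{essential} if it is a simple non-separating arc with two loose ends. Let $\sG_s(i,l)$ be the statement
\[
V_s^{\le i}\otimes V_s^{\ge l}\ \text{ is good for every essential arc of type $s$.}
\]
We want to prove $\sG_1(4,1)$.

\begin{lem}\label{lem:base}
The statements $\sG_s(1,1)$ and $\sG_s(N_s,N_s)$ hold.
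\end{lem}
\begin{proof}
A vector $e_1\otimes x$ comes from a filling in which the left end goes straight to $p_-$. The resulting web lies in a triangle whose sides are $J$ and two arcs running along the essential arc. These two arcs are homologically nontrivial, so (G3) applies. For $x\otimes e_{N_s}$, send the right end to $p_+$.
\end{proof}

\begin{lem}\label{lem:linked}
With $N=N_s$, we have
\[
\sG_s(N-1,N-1)\Rightarrow\sG_s(N,N-1),\qquad\sG_s(2,2)\Rightarrow\sG_s(2,1).
\]
\end{lem}
\begin{proof}
Let $D$ consist of two disjoint arcs of type $s$, joining the first loose end to the third and the second to the fourth. Both arcs are essential. Write $(i,k,j,l)=e_i\otimes e_k\otimes e_j\otimes e_l$. The shuffle in (G2) has one crossing, and \eqref{eq:tri} gives
\begin{equation}\label{eq:linked}
\sG_s(i,j)\text{ and }\sG_s(k,l)\quad\Longrightarrow\quad(i,k,j,l)\text{ is good for }D.
\end{equation}

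Joining the first two ends of $D$ gives an essential arc. Every essential arc arises in this way, since any two are related by a homeomorphism preserving $J$. The joining web is a vector $\sum_kc_k\,e_k\otimes e_{N+1-k}$. For the first implication, Lemma \ref{lem:base} leaves only $e_N\otimes e_{N-1}$ to consider. By (G1), it suffices to show that each $(k,N+1-k,N,N-1)$ is good for $D$. For $k\ge2$ this follows from \eqref{eq:linked}.

It remains to treat $(1,N,N,N-1)$. There is a lowest weight vector
\[
z=e_N\otimes e_{N-1}+c\,e_{N-1}\otimes e_N\in V_s\otimes V_s .
\]
The vector $(1,N,N-1,N)$ is good by \eqref{eq:linked} and Lemma \ref{lem:base}, so we need only consider $e_1\otimes e_N\otimes z$. It comes from a filling in which the first end goes to $p_-$, the second goes to $p_+$, and the last two enter a web whose other ends all go to $p_+$. The union of this filling with $D$ lies in a neighborhood of an embedded tripod with its three ends at $p$. This neighborhood is a triangle. Its sides represent the homology classes of the two arcs of $D$ and their difference, which are nonzero. So (G3) applies.

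For the second implication, join the last two ends instead. The vectors $(2,1,k,N+1-k)$ with $k\ge2$, and $(1,2,1,N)$, are good by \eqref{eq:linked}. This reduces us to $z'\otimes e_1\otimes e_N$, where $z'=e_2\otimes e_1+c'e_1\otimes e_2$ is a highest weight vector. It again gives a web in a triangle.
\end{proof}

The next lemma uses both orders of multiplication of two parallel arcs.

\begin{lem}\label{lem:parallel}
Whenever all indices are in range, we have:
\begin{enumerate}
\item[(a)] $\sG_1(i,1)$ and $\sG_1(4,l)$ imply $\sG_2(i+2,l-1)$;
\item[(b)] $\sG_1(i,1)$ and $\sG_2(5,l)$ imply $\sG_1(i+2,l-2)$;
\item[(c)] $\sG_2(i,1)$ and $\sG_1(4,l)$ imply $\sG_1(i+1,l-2)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $(s,t,r)$ be $(1,1,2)$, $(1,2,1)$ and $(2,1,1)$ in the three cases. Thicken an essential arc to a band, and consider diagrams in the band with loose ends of types $s,t$ at its left foot and $s,t$ at its right foot. Two such diagrams consist of an arc of type $s$ and an arc of type $t$ crossing once, with either arc on top.

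The spaces $V_s^{\le i}\otimes V_s$ and $V_t\otimes V_t^{\ge l}$ are good for these two arcs. Apply (G2) in both orders. If the arc of type $s$ is on top, the shuffle involves only the two unrestricted factors. If the arc of type $t$ is on top, the shuffle respects both restrictions by \eqref{eq:tri}. So the same space
\[
Z=V_s^{\le i}\otimes V_t\otimes V_s\otimes V_t^{\ge l}
\]
is good for both crossings.

If $s\ne t$, the two crossings are $qH+q^{-1}H'$ and $q^{-1}H+qH'$, where $H,H'$ are the two planar webs with these ends. If $s=t=1$, they are $qB+q^{-1}B'+C$ and $q^{-1}B+qB'+C$, where $C$ is the crossroad, $B$ consists of two parallel strands, and $B'$ turns back at each foot \cite[Definitions 2.2 and 2.12]{IY}. Every vector is good for $B'$, by (G3) applied to a triangle containing the collar. Since $q-q^{-1}$ and $[2]$ are invertible, $Z$ is good for $H$ and $H'$ in the first case, and for $B$ and $C$ in the second.

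In particular, $Z$ is good for the diagram in which the two ends at each foot meet at a trivalent vertex $Y\colon V_s\otimes V_t\to V_r$, and one strand of type $r$ runs along the band. By (G1),
\[
Y(V_s^{\le i}\otimes V_t)\otimes Y(V_s\otimes V_t^{\ge l})
\]
is good for the essential arc of type $r$.

We compute these images. Since $e_1\otimes e_{N_t}$ generates $V_s\otimes V_t$, its image under $Y$ is nonzero. By weights, it is a multiple of $e_3$, $e_3$ and $e_2$ in the three cases. Apply lowering operators, which kill $e_{N_t}$, and raising operators, which kill $e_1$. Up to nonzero scalars we obtain
\[
Y(e_i\otimes e_{N_t})=e_{i+2},\ e_{i+2},\ e_{i+1},\qquad Y(e_1\otimes e_l)=e_{l-1},\ e_{l-2},\ e_{l-2},
\]
respectively, for all indices in range. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Starting from Lemma \ref{lem:base}, we argue as follows.
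\begin{enumerate}
\item Lemma \ref{lem:parallel}(c) with $(i,l)=(1,4)$ gives $\sG_1(2,2)$. Lemma \ref{lem:linked} then gives $\sG_1(2,1)$.
\item Part (a) with $(i,l)=(2,4)$ gives $\sG_2(4,3)$, and so $\sG_2(4,4)$. Lemma \ref{lem:linked} then gives $\sG_2(5,4)$.
\item Part (b) with $(i,l)=(2,4)$ gives $\sG_1(4,2)$.
\item Part (a) with $(i,l)=(2,2)$ gives $\sG_2(4,1)$.
\item Part (c) with $(i,l)=(3,3)$ gives $\sG_1(4,1)$.
\end{enumerate}
Thus every vector is good for every essential arc of type $1$. By (G2), every vector is good for any disjoint union of such arcs.

The surface retracts onto the collar together with bands along disjoint essential arcs. Any web can be isotoped so that its vertices, crossings and ends lie in the collar, and the bands contain only parallel strands. By the bigon relation, a strand of type $2$ in a band can be replaced by two strands of type $1$, at the cost of a factor $-1/[2]$. The web is then a multiple of $D\cup F$, where $D$ is a disjoint union of essential arcs of type $1$. So it belongs to $\CA_\bK$.

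By Theorem \ref{thm:main}, $\UCA$ is generated by finitely many elements of $\Sk$ and the inverses of the frozen variables. Each of these generators has a nonzero $\bZ_q$-multiple in $\CA$. We take $d$ to be the product of the multipliers.
\end{proof}

\begin{thebibliography}{GHKK}
\bibitem[BZ]{BZ} A. Berenstein and A. Zelevinsky, \emph{Quantum cluster algebras}, Adv. Math. \textbf{195} (2005), 405--455.
\bibitem[BW]{BW} F. Bonahon and H. Wong, \emph{Quantum traces for representations of surface groups in $SL_2(\mathbb{C})$}, Geom. Topol. \textbf{15} (2011), 1569--1615.
\bibitem[CLS]{CLS} I. Canakci, K. Lee and R. Schiffler, \emph{On cluster algebras from unpunctured surfaces with one marked point}, arXiv:1407.5060.
\bibitem[CHW]{CHW} P. Cao, M. Huang and Z. Wang, \emph{Quantum cluster algebra realization for stated $SL_n$-skein algebras and rotation-invariant bases for polygons}, arXiv:2605.12114.
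\bibitem[GS]{GS} A. Goncharov and L. Shen, \emph{Geometry of canonical bases and mirror symmetry}, Invent. Math. \textbf{202} (2015), 487--633.
\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018), 497--608.
\bibitem[IO]{IO} T. Ishibashi and H. Oya, \emph{Algebraic study of quantum configuration spaces of decorated flags}, arXiv:2609.02509.
\bibitem[IOS]{IOS} T. Ishibashi, H. Oya and L. Shen, \emph{$\mathscr{A}=\mathscr{U}$ for cluster algebras from moduli spaces of $G$-local systems}, Adv. Math. (2023); arXiv:2202.03168.
\bibitem[ISY]{ISY} T. Ishibashi, Z. Sun and W. Yuasa, \emph{Bounded $\mathfrak{sp}_4$-laminations and their intersection coordinates}, arXiv:2509.25014.
\bibitem[IY]{IY} T. Ishibashi and W. Yuasa, \emph{Skein and cluster algebras of unpunctured surfaces for $\mathfrak{sp}_4$}, Adv. Math. (2025); arXiv:2207.01540. Numbering follows the arXiv version.
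\bibitem[Kup]{Kup} G. Kuperberg, \emph{Spiders for rank $2$ Lie algebras}, Comm. Math. Phys. \textbf{180} (1996), 109--151.
\bibitem[LY]{LY} T. T. Q. L\^e and T. Yu, \emph{Quantum traces and embeddings of stated skein algebras into quantum tori}, arXiv:2012.15272.
\bibitem[Lus]{Lus} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem[Mul]{Mul} G. Muller, \emph{Skein and cluster algebras of marked surfaces}, Quantum Topol. \textbf{7} (2016), 435--503.
\bibitem[Qin]{Qin} F. Qin, \emph{Analogs of the dual canonical bases for cluster algebras from Lie theory}, arXiv:2407.02480.
\end{thebibliography}

\end{document}
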